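\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Negatively curved Hermitian metrics on $\C$-convex domains]{Negatively curved Hermitian metrics on $\C$-convex domains and the curvature of the Wu metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex, or more generally $\C$-convex, domain in $\C^n$ without complex lines carries a complete smooth Hermitian metric of negatively pinched holomorphic sectional curvature. The metric is uniformly equivalent to the Kobayashi metric, all constants depend only on $n$, and no boundary regularity is assumed. This solves Kobayashi's problem on the existence of negatively curved Hermitian metrics for these domains. We also show that the Wu metric, the standard candidate for a solution, can have arbitrarily large positive curvature on strongly convex domains in $\C^2$.
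\end{abstract}

\maketitle

\section{Introduction and main results}

For a complex manifold $M$, negativity can be asked for at three levels:
\begin{itemize}
\item Hermitian: $M$ has a complete Hermitian metric with holomorphic sectional curvature at most $-4$;
\item Finsler: $M$ has a complete complex Finsler metric with holomorphic curvature at most $-4$;
\item hyperbolic: the Kobayashi metric $F_K$ of $M$ is complete.
\end{itemize}
The first is a special case of the second, and the second implies the third by the Ahlfors--Schwarz lemma. In 1970, S. Kobayashi \cite{Kob} asked whether the third implies the first. H. Wu \cite{Wu93} relaxed the required smoothness, and the problem is now stated as follows (see \cite{BM}).

\begin{conjecture}[Kobayashi--Wu]\label{KW}
Every complete hyperbolic manifold has a complete Hermitian metric, of class $C^k$ for some $k\geq0$, whose holomorphic sectional curvature is at most a negative constant in the sense of currents.
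\end{conjecture}

J.-P. Demailly \cite[\S8]{Dem} found compact hyperbolic manifolds with no smooth metric of this kind, so one asks for which manifolds the conjecture holds. Among domains, it is classical for the symmetric ones. It is also known for Thullen domains and their higher dimensional analogues \cite{AS,Bl,CK1,CK2,BM}, for the symmetrized bidisc \cite{CY}, and for strongly pseudoconvex domains and other domains whose squeezing function tends to one at the boundary \cite{Bak}. These results rest on explicit formulas or on comparison with the ball near the boundary.

Convex domains are a natural test case, since by Lempert's theory \cite{Lem} their Kobayashi metric already satisfies the Finsler condition.

\begin{question}\label{q1}
Does Conjecture \ref{KW} hold for every hyperbolic convex domain?
\end{question}

We answer Question \ref{q1} affirmatively, for the larger class of $\C$-convex domains (Definition \ref{def}).

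\begin{theorem}[cf. Theorem \ref{main}]\label{A}
There is a constant $C=C(n)$ such that every $\C$-convex domain $D\subset\C^n$ containing no complex line has a complete $C^\infty$ Hermitian metric $h$ with
\[
C^{-1}F_K^2\leq h\leq F_K^2,\qquad -C\leq H_h\leq-4,
\]
where $H_h$ is the holomorphic sectional curvature of the Chern connection.
\end{theorem}

\begin{remark}
Holomorphic maps between such domains are Lipschitz for these metrics, with a dimensional constant. The metric has bounded geometry and negative real bisectional curvature in the sense of X. Yang and F. Zheng \cite{YZ}. It can be taken invariant under any given amenable group of automorphisms. We do not claim that it is K\"ahler, or invariant under non-amenable groups.

Pinched negative holomorphic bisectional curvature is a much more restrictive condition. By F. Bracci, H. Gaussier and A. Zimmer \cite{BGZ}, a convex domain with a complete K\"ahler metric of that kind has no analytic disc in its boundary.
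\end{remark}

Every bounded homogeneous domain is biholomorphic to a Siegel domain, which is convex. Every pseudoconvex Reinhardt domain in $(\C^*)^n$ is the quotient of a convex tube by $\mathbb Z^n$. Hence we obtain the following.

\begin{corollary}
Conjecture \ref{KW} holds, with a $C^\infty$ metric of pinched curvature, for all hyperbolic $\C$-convex domains, all bounded homogeneous domains, and all hyperbolic pseudoconvex Reinhardt domains in $(\C^*)^n$.
\end{corollary}

For bounded domains, the hypothesis can be localized.

\begin{theorem}[cf. Theorem \ref{local}]\label{B}
Conjecture \ref{KW} holds, with a $C^\infty$ metric, for every bounded locally $\C$-convexifiable domain in $\C^n$.
\end{theorem}

Our second theme is the metric that Wu \cite{Wu93} proposed for this problem. Its unit ball at each point is the ellipsoid of least volume containing the Kobayashi indicatrix. C. K. Cheung and K.-T. Kim \cite{CK1,CK2} proved that it solves Conjecture \ref{KW} on Thullen domains, and G. P. Balakumar and P. Mahajan \cite{BM} extended this to egg domains in $\C^n$. Another Hermitian metric built from the indicatrix was recently proposed in \cite{CM}. We show that the Wu metric cannot serve in Theorem \ref{A}, even for very regular domains.

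\begin{theorem}[cf. Theorem \ref{wu}]\label{W}
For every $N>0$ there is a bounded, balanced, strongly convex domain in $\C^2$ with real analytic boundary, whose Wu metric is smooth near the origin and has holomorphic sectional curvature greater than $N$ in some direction at the origin.
\end{theorem}

The metric of Theorem \ref{A} is a sum $\sum A_ke^{u_k}|\theta_k|^2$ of $n$ forms of rank one, where the coframe $\theta_k$ is triangular in fixed linear coordinates. The main point is that the weights dictated by the Kobayashi metric are plurisubharmonic up to a bounded error, and can be made strictly so in the direction of $\theta_k$. We derive this from the Hardy space estimate for univalent functions.

The choice $A_1\gg\dots\gg A_n$ follows the treatment of fibrations by H. Grauert and H. Reckziegel \cite{GR} and by Cheung \cite{Che}, although here the weights are not pulled back from a base. That negativity is preserved under sums goes back to \cite{GR,Wu73}, and our smoothing is a variant of R. Richberg's \cite{Ric}. Theorem \ref{W} uses X. Ge's expansion \cite{Ge} of the Kobayashi metric at the center of a balanced domain.

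Section \ref{pre} collects notation and preliminary facts. Theorems \ref{A} and \ref{B} are proved in Section \ref{neg}, and Theorem \ref{W} in Section \ref{pos}.

\section{Hermitian curvature and $\C$-convex domains}\label{pre}

For $v\in\C^n$ we write
\[
\partial_v=\sum v_j\frac{\partial}{\partial z_j},\qquad
\bar\partial_v=\sum\bar v_j\frac{\partial}{\partial\bar z_j},\qquad
Lu(v)=\partial_v\bar\partial_vu .
\]
Let $h_z(x)=\sum h_{k\bar l}(z)x_k\bar x_l$ be a Hermitian metric. Its Chern curvature and holomorphic sectional curvature are
\[
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}h_{k\bar l}+h^{p\bar q}\,\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar l},\qquad
H_h(v)=\frac{2R(v,\bar v,v,\bar v)}{h(v)^2}.
\]
Thus the Kobayashi metric of the unit disc $\D$ has curvature $-4$.

For any smooth field $h$ of Hermitian forms, possibly degenerate, set
\[
\LL h(v;x,y)=\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}h_{z+tv}(x+ty).
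\]
This is linear in $h$. If $h$ is positive definite and $\Gamma$ denotes its Christoffel symbols, completing the square in $y$ gives
\begin{equation}\label{square}
\LL h(v;x,y)=-R(v,\bar v,x,\bar x)+h\bigl(y+\Gamma(v,x)\bigr).
\end{equation}
In particular $-R(v,\bar v,x,\bar x)=\min_y\LL h(v;x,y)$. We also need the following identity, for a real function $u$ and a complex function $f$ of $t\in\C$:
\begin{equation}\label{identity}
e^{-u}\bigl(e^u|f|^2\bigr)_{t\bar t}
=u_{t\bar t}|f|^2+|f_t+u_tf|^2+|f_{\bar t}|^2
+2\operatorname{Re}\bigl((f_{t\bar t}+u_tf_{\bar t})\bar f\,\bigr).
\end{equation}

\begin{definition}[\cite{APS}]\label{def}
A domain $D\subset\C^n$ is \emph{$\C$-convex} if each of its nonempty intersections with a complex line is connected and simply connected.
\end{definition}

Convex domains are $\C$-convex. We use two standard properties of a $\C$-convex domain $D$ (see \cite[Theorems 2.3.9 and 2.3.6]{APS}):

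(C1) every point outside $D$ lies on a complex affine hyperplane disjoint from $D$;

(C2) for every nonconstant complex affine function $\ell$, the planar domain $\ell(D)$ is simply connected.

Until the end of Subsection \ref{ss-main}, $D$ is a $\C$-convex domain containing no complex line. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line, while $C_m$ may also depend on $m$.

Let $\mathcal A$ be the set of complex affine functions without zeros in $D$, and let $\ell'$ be the linear part of $\ell$. Define
\[
q_z(v)=\sup_{\ell\in\mathcal A}\frac{|\ell'(v)|}{|\ell(z)|},\qquad
B(z,r)=\{w:q_z(w-z)<r\}.
\]
By (C1), $1/q_z(v)$ is the largest $r$ with $z+r\D v\subset D$. Hence $q_z$ is a norm and $B(z,1)\subset D$. We denote the dual norm by $q_z^*$. By N. Nikolov, P. Pflug and W. Zwonek \cite[Proposition 1]{NPZ},
\begin{equation}\label{NPZ}
\tfrac14q_z(v)\leq F_K(z;v)\leq q_z(v).
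\end{equation}
If $q_z(w-z)\leq r<1$, then $|\ell(w)/\ell(z)-1|\leq r$ for all $\ell\in\mathcal A$, and so
\begin{equation}\label{slow}
(1-r)q_w\leq q_z\leq(1+r)q_w .
\end{equation}
Thus a curve that starts at $z$ and leaves $B(z,\frac12)$ has $q$-length at least $\frac13$. Since $B(z,\frac12)\Subset D$, the metric $q$ is complete.

By John's theorem, at each $a\in D$ there are complex affine coordinates in which $q_a$ lies between the Euclidean norm and $\sqrt n$ times that norm. We call them \emph{adapted} at $a$. We write $\nabla^m$ for the ordinary real derivative of order $m$. The norm $\|\cdot\|$ of a tensor at $z$ is taken with respect to $q_z$.

The next lemma is the usual partition of unity for a slowly varying metric (cf. \cite[\S1.4]{Hor}).

\begin{lemma}\label{cover}
There are points $a_\nu\in D$ and real functions $\psi_\nu\in C_c^\infty(B(a_\nu,\frac14))$ with $\sum\psi_\nu^2=1$ and $\|\nabla^m\psi_\nu\|\leq C_m$, such that each ball $B(z,\frac12)$ meets at most $C$ of the balls $B_\nu:=B(a_\nu,\frac12)$.
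\end{lemma}

\begin{proof}
Take a maximal family of disjoint balls $B(a_\nu,\frac1{20})$. Every $B(z,\frac1{20})$ meets one of them, and then \eqref{slow} gives $q_{a_\nu}(z-a_\nu)<\frac2{19}$. So the balls $B(a_\nu,\frac18)$ cover $D$.

If $B_\nu$ meets $B(z,\frac12)$, then $\frac13q_z\leq q_{a_\nu}\leq3q_z$. Hence $B(a_\nu,\frac1{20})$ lies in $B(z,3)$ and contains a translate of $B(z,\frac1{60})$. Comparing volumes bounds the number of such $\nu$.

Mollify the indicator function of $B(a_\nu,\frac3{16})$ in adapted coordinates. This gives $\tilde\psi_\nu\in C_c^\infty(B(a_\nu,\frac14))$, equal to $1$ on $B(a_\nu,\frac18)$, with $\|\nabla^m\tilde\psi_\nu\|\leq C_m$. Set $\psi_\nu=\tilde\psi_\nu/(\sum_\mu\tilde\psi_\mu^2)^{1/2}$.
\end{proof}

\section{Existence of negatively curved Hermitian metrics}\label{neg}

In the first subsection we construct the coframe $\theta_k$ and the weights $u_k$. In the second we combine them into a metric, and in the third we treat the local case.

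\subsection{A triangular coframe and its weights}

We start with a single constant covector.

\begin{lemma}\label{barrier}
For every $a\in D$ and every linear form $\xi\neq0$, there is a real function $u\in C^\infty(D)$ such that, for all $z\in D$ and $v\in\C^n$,
\begin{enumerate}
\item[(a)] $e^{u(z)}q_z^*(\xi)^2\leq C$ and $e^{u(a)}q_a^*(\xi)^2\geq c$;
\item[(b)] $|\partial_vu|\leq Cq_z(v)$;
\item[(c)] $Lu(v)\geq c\,e^{u}|\xi(v)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $\xi$ amounts to adding a constant to $u$, so we assume $q_a^*(\xi)=1$.

\textbf{Step 1.} Let $\ell\in\mathcal A$ with $\ell(a)=1$. We claim that $|\ell-1|^{1/4}$ has a pluriharmonic majorant $P_\ell$ on $D$ with $P_\ell(a)\leq C$.

We may assume that $\ell$ is nonconstant. By (C2) there is a Riemann map $\varphi:\D\to\ell(D)$ with $\varphi(0)=1$. Since $\varphi$ omits $0$, Koebe's one-quarter and growth theorems give
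\[
M(\rho):=\max_{|\zeta|=\rho}|\varphi(\zeta)-1|\leq\frac{4\rho}{(1-\rho)^2}.
\]
Prawitz's inequality \cite[Chapter 2]{Dur}, applied to the univalent function $\varphi-1$, states that
\[
\frac1{2\pi}\int_0^{2\pi}|\varphi(re^{is})-1|^p\,ds\leq p\int_0^rM(\rho)^p\,\frac{d\rho}{\rho}\qquad(p>0,\ 0<r<1).
\]
For $p=\frac14$ the right side is at most an absolute constant. So the subharmonic function $|\varphi-1|^{1/4}$ has a harmonic majorant whose value at $0$ is at most that constant. Composing it with $\varphi^{-1}\circ\ell$ gives $P_\ell$.

\textbf{Step 2.} The set $S=\{\ell':\ell\in\mathcal A,\ \ell(a)=1\}$ is bounded, and it is closed by Hurwitz's theorem. Since $q_a(v)=\max_{\sigma\in S}|\sigma(v)|$, the closed unit ball of $q_a^*$ is the convex hull of $\{e^{is}\sigma:s\in\mathbb R,\ \sigma\in S\}$. By Carath\'eodory's theorem,
\[
\xi=\sum_{j=0}^{2n}b_j\ell_j',\qquad\sum|b_j|\leq1,\quad\ell_j\in\mathcal A,\quad\ell_j(a)=1.
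\]
Put $P=1+\sum_jP_{\ell_j}$ and $f(z)=\xi(z-a)$. We have $q_z^*(\ell_j')\leq|\ell_j(z)|$ and $\ell_j'(z-a)=\ell_j(z)-1$. Therefore
\begin{equation}\label{major}
q_z^*(\xi)\leq P(z)^4,\qquad|f(z)|\leq P(z)^4,\qquad P(a)\leq C.
\end{equation}

\textbf{Step 3.} Set
\[
\phi=-8\log P,\qquad u=\phi+e^\phi|f|^2.
\]
By \eqref{major}, $\phi\leq u\leq\phi+1$ and (a) holds.

Harnack's inequality on the disc $z+q_z(v)^{-1}\D v$ gives $|\partial_vP|\leq Pq_z(v)$, so $|\partial_v\phi|\leq8q_z(v)$. Also $e^\phi|f|\,|\xi(v)|\leq q_z(v)$ by \eqref{major}. This proves (b).

Since $P$ is pluriharmonic, $L\phi(v)=\frac18|\partial_v\phi|^2\geq0$. By \eqref{identity} and the Cauchy--Schwarz inequality,
\[
Lu(v)\geq e^\phi\Bigl(|\xi(v)+f\partial_v\phi|^2+\tfrac18|f\partial_v\phi|^2\Bigr)\geq\tfrac19e^\phi|\xi(v)|^2 .
\]
This proves (c).
\end{proof}

Let $E_k=\operatorname{span}_\C(dz_1,\dots,dz_k)$ and $E_0=\{0\}$. For $1\leq k\leq n$ define
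\[
\tau_k(z)=\min\{q_z^*(\xi):\xi\in dz_k+E_{k-1}\}>0,
\]
and choose a minimizer $\xi_{k,z}$. By \eqref{slow}, $\tau_k$ is comparable to $\tau_k(a_\nu)$ on $B_\nu$. The smooth $(1,0)$-form
\[
\theta_k=\sum_\nu\psi_\nu^2\,\xi_{k,a_\nu}
\]
takes values in $dz_k+E_{k-1}$, so its derivatives take values in $E_{k-1}$. Lemma \ref{cover} and \eqref{slow} give
\begin{equation}\label{theta}
\|\nabla^m\theta_k\|\leq C_m\tau_k\qquad(m\geq0).
\end{equation}
At each point of $D$ we use the seminorms
\[
[v]_k=\frac{|\theta_k(v)|}{\tau_k},\qquad[v]_{<k}=\Bigl(\sum_{j<k}[v]_j^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{triangle}
If $1\leq k\leq n+1$ and $\sigma\in E_{k-1}$, then $|\sigma(v)|\leq Cq_z^*(\sigma)[v]_{<k}$ at every $z\in D$. In particular,
\begin{equation}\label{equiv}
c\,q_z(v)^2\leq\sum_{k=1}^n[v]_k^2\leq Cq_z(v)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k=1$ being trivial. Let $b$ be the coefficient of $dz_{k-1}$ in $\sigma$. The definition of $\tau_{k-1}$ gives $|b|\tau_{k-1}\leq q_z^*(\sigma)$, so $|b\,\theta_{k-1}(v)|\leq q_z^*(\sigma)[v]_{k-1}$. The form $\sigma-b\,\theta_{k-1}(z)$ lies in $E_{k-2}$ and has norm at most $Cq_z^*(\sigma)$ by \eqref{theta}. The induction hypothesis applies to it.

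The case $k=n+1$ gives the first inequality in \eqref{equiv}, and \eqref{theta} gives the second.
\end{proof}

In the next lemma it is essential that $c$ and $C$ do not depend on $\varepsilon$.

\begin{lemma}\label{weights}
For $1\leq k\leq n$ and $0<\varepsilon<\frac18$, there is a real function $u_k\in C^\infty(D)$ such that
\begin{enumerate}
\item[(i)] $c\leq e^{u_k}\tau_k^2\leq C$;
\item[(ii)] $|\partial_vu_k|\leq Cq_z(v)$;
\item[(iii)] $Lu_k(v)\geq c[v]_k^2-C[v]_{<k}^2-C\varepsilon\,q_z(v)^2$;
\item[(iv)] for $m\geq1$, $\|\nabla^mu_k\|$ is bounded in terms of $n,m,\varepsilon$ only.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} An upper envelope. For $a\in D$, let $u^a$ be the function given by Lemma \ref{barrier} for $a$ and $\xi_{k,a}$, and put
\[
U=\sup_{a\in D}u^a .
\]
We have $\tau_k(z)\leq q_z^*(\xi_{k,a})$, with equality when $a=z$. So Lemma \ref{barrier}(a) gives
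\begin{equation}\label{Usize}
c\leq e^U\tau_k^2\leq C.
\end{equation}
By Lemma \ref{barrier}(b), all the $u^a$, and hence $U$, are $C$-Lipschitz on $B_\nu$ for the norm $q_{a_\nu}$.

Fix $\nu$. Let $I_\nu$ be the set of $a$ such that $u^a\geq U-1$ at some point of $B_\nu$. Then $U=\sup_{a\in I_\nu}u^a$ on $B_\nu$. For $a\in I_\nu$, the Lipschitz bound gives $u^a\geq U-C$ on all of $B_\nu$. By \eqref{Usize} and Lemma \ref{barrier}(a),(c), it follows that
\[
q_{a_\nu}^*(\xi_{k,a})\leq C\tau_k(a_\nu),\qquad
Lu^a(v)\geq c\,\frac{|\xi_{k,a}(v)|^2}{\tau_k(a_\nu)^2}\quad\text{on }B_\nu .
\]
Let $[\,\cdot\,]^\nu$ denote the seminorms at the point $a_\nu$. Apply Lemma \ref{triangle} at $a_\nu$ to $\xi_{k,a}-\theta_k(a_\nu)\in E_{k-1}$. We obtain, on $B_\nu$ and for all $a\in I_\nu$,
\[
Lu^a(v)\geq Q_\nu(v):=c\bigl([v]^\nu_k\bigr)^2-C\bigl([v]^\nu_{<k}\bigr)^2 .
\]
Here $Q_\nu$ is a constant Hermitian form, independent of $a$. The function $U(z)-Q_\nu(z)$ is continuous on $B_\nu$ and is a supremum of plurisubharmonic functions. Hence it is plurisubharmonic on $B_\nu$.

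Now let $z\in B_\nu$. Apply Lemma \ref{triangle} at $z$ to the forms $\theta_j(a_\nu)$, $j<k$, and to $\theta_k(z)-\theta_k(a_\nu)$. This gives $[v]^\nu_{<k}\leq C[v]_{<k}$ and $[v]_k\leq C([v]_k^\nu+[v]_{<k})$. Thus
\begin{equation}\label{Q}
Q_\nu(v)\geq c[v]_k^2-C[v]_{<k}^2\qquad\text{at every point of }B_\nu .
\end{equation}

\textbf{Step 2.} Smoothing. In coordinates adapted at $a_\nu$, convolve $U$ with a standard mollifier of radius $\varepsilon/\sqrt n$. On $B(a_\nu,\frac38)$ the result $U_\nu$ satisfies
\begin{equation}\label{moll}
|U_\nu-U|\leq C\varepsilon,\qquad\|\nabla U_\nu\|\leq C,\qquad LU_\nu\geq Q_\nu .
\end{equation}
Its higher derivatives are bounded in terms of $n$, $\varepsilon$ and their order. Define
\[
u_k=\varepsilon\log\sum_\nu\psi_\nu^2\,e^{U_\nu/\varepsilon}.
\]
Since $\sum\psi_\nu^2=1$, we have $|u_k-U|\leq C\varepsilon$, and (i) follows from \eqref{Usize}. To check (iv) at $z$, subtract the constant $U(z)$ from every $U_\nu$. The sum then lies between $c$ and $C$ at $z$, and it has at most $C$ terms near $z$, each with bounded derivatives at $z$.

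It remains to prove (ii) and (iii) at a point $z$. A term with $\psi_\nu(z)=0$ has a minimum at $z$. It contributes nothing to the value or the gradient of the sum, and it can only increase the Levi form of $u_k$ at $z$. For the other indices put
\[
w_\nu=U_\nu+\varepsilon\log\psi_\nu^2,\qquad p_\nu=e^{(w_\nu(z)-u_k(z))/\varepsilon}.
\]
Then $\sum p_\nu=1$, and $p_\nu\leq C\psi_\nu(z)^2$ by \eqref{moll}. Differentiation and the Cauchy--Schwarz inequality give, at $z$,
\[
\partial_vu_k=\sum p_\nu\,\partial_vw_\nu,\qquad Lu_k(v)\geq\sum p_\nu\,Lw_\nu(v).
\]
By Lemma \ref{cover},
\[
\psi_\nu^2\,|\partial_v\log\psi_\nu^2|\leq Cq_z(v),\qquad
\psi_\nu^2\,|L(\log\psi_\nu^2)(v)|\leq Cq_z(v)^2 .
\]
Together with \eqref{Q} and \eqref{moll}, these estimates prove (ii) and (iii).
\end{proof}

\subsection{The $\C$-convex case}\label{ss-main}

Recall that a topological group is \emph{amenable} if each of its continuous affine actions on a nonempty compact convex subset of a locally convex space has a fixed point. Compact groups and solvable groups are amenable. Theorem \ref{A} is contained in the following statement.

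\begin{theorem}\label{main}
Let $D\subset\C^n$ be a $\C$-convex domain containing no complex line, and let $\Lambda\subset\operatorname{Aut}(D)$ be an amenable subgroup, possibly trivial. Then $D$ has a complete, smooth, $\Lambda$-invariant Hermitian metric $h$ such that
\begin{enumerate}
\item[(1)] $C^{-1}F_K^2\leq h\leq F_K^2$;
\item[(2)] $\|\nabla^mh\|\leq C_m$ for all $m$;
\item[(3)] at every point, for all $v_1,\dots,v_n\in\C^n$,
\[
\sum_{\alpha,\beta=1}^nR(v_\alpha,\bar v_\alpha,v_\beta,\bar v_\beta)\leq-2\Bigl(\sum_{\alpha=1}^nh(v_\alpha)\Bigr)^2 .
\]
\end{enumerate}
In particular, $-C\leq H_h\leq-4$.
\end{theorem}

By (1) and (2), the torsion, the curvature and all their covariant derivatives are bounded. Inequality (3) with one nonzero vector says that $H_h\leq-4$. With orthogonal vectors it shows that the real bisectional curvature is at most $-2$.

\begin{proof}
Take the functions $u_k$ of Lemma \ref{weights}, and set
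\[
h_k=e^{u_k}|\theta_k|^2,\qquad h=\sum_{k=1}^nA_kh_k .
\]
The numbers $A_k\geq1$ and $\varepsilon$ will be chosen in Step 3. The constants in Steps 1 and 2 do not depend on them.

\textbf{Step 1.} The estimate for one form. Fix $z\in D$ and vectors $v,x,y$ with $q_z(v)\leq1$ and $q_z(x)\leq1$. Let $f(t)=\theta_k(z+tv)(x+ty)$. At $t=0$,
\begin{align*}
f&=\theta_k(x),& f_t&=\theta_k(y)+(\partial_v\theta_k)(x),\\
f_{\bar t}&=(\bar\partial_v\theta_k)(x),& f_{t\bar t}&=(\partial_v\bar\partial_v\theta_k)(x)+(\bar\partial_v\theta_k)(y).
\end{align*}
Define
\[
Z_k=Z_k(v;x,y)=\frac{|f_t+f\,\partial_vu_k|}{\tau_k},\qquad Z_{<k}=\Bigl(\sum_{j<k}Z_j^2\Bigr)^{1/2}.
\]
The derivatives of $\theta_k$ lie in $E_{k-1}$. So \eqref{theta}, Lemma \ref{triangle} and Lemma \ref{weights}(ii) give
\[
|f|\leq C\tau_k,\qquad|f_{\bar t}|\leq C\tau_k[x]_{<k},\qquad|f_{t\bar t}|\leq C\tau_k\bigl([x]_{<k}+[y]_{<k}\bigr),
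\]
and
\[
[y]_k\leq Z_k+C\bigl([x]_k+[x]_{<k}\bigr).
\]
Using the last inequality for all indices below $k$, we get $[y]_{<k}\leq C(Z_{<k}+[x]_{<k})$. Now \eqref{identity} and Lemma \ref{weights}(i),(ii) yield
\[
\LL h_k(v;x,y)\geq Lu_k(v)\,h_k(x)+cZ_k^2-C\bigl([x]_{<k}+Z_{<k}\bigr).
\]
We have $c[x]_k^2\leq h_k(x)\leq C$ and $[v]_{<k}\leq C$. By Lemma \ref{weights}(iii),
\begin{equation}\label{one}
\LL h_k(v;x,y)\geq c\bigl([v]_k^2[x]_k^2+Z_k^2\bigr)-C\bigl([v]_{<k}+[x]_{<k}+Z_{<k}+\varepsilon\bigr).
\end{equation}
Apart from $\varepsilon$, the negative terms involve only indices below $k$.

\textbf{Step 2.} Summation. Let $\sum_\alpha q_z(v_\alpha)^2=1$, and let $y_{\alpha\beta}\in\C^n$ be arbitrary. Put
\[
S_k=\sum_{\alpha,\beta}\LL h_k(v_\alpha;v_\beta,y_{\alpha\beta}),\qquad
m_k=\Bigl(\sum_\alpha[v_\alpha]_k^2\Bigr)^2+\sum_{\alpha,\beta}Z_k(v_\alpha;v_\beta,y_{\alpha\beta})^2,
\]
and $M_k=\sum_{j<k}m_j$. By \eqref{one} and \eqref{equiv}, there are $c_1,c_2,K_0>0$, depending only on $n$, such that
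\[
S_k\geq c_1m_k-K_0\bigl(M_k^{1/4}+M_k^{1/2}+\varepsilon\bigr),\qquad\sum_km_k\geq c_2 .
\]
For each $\delta>0$ choose $K(\delta)>0$ so that $K_0(s^{1/4}+s^{1/2})\leq\delta+K(\delta)s$ for all $s\geq0$. Then
\begin{equation}\label{sum}
S_k\geq c_1m_k-K(\delta)\sum_{j<k}m_j-\delta-K_0\varepsilon\qquad\text{for every }\delta>0 .
\end{equation}

\textbf{Step 3.} The choice of constants. For $k=n,n-1,\dots,1$, define successively
\[
A_k=1+\frac1{c_1}\sum_{j>k}A_jK(\delta_j),\qquad\delta_k=\frac{c_1c_2}{4nA_k}.
\]
Then fix $\varepsilon\in(0,\frac18)$ with $K_0\varepsilon\sum A_k\leq c_1c_2/4$. All these numbers depend only on $n$. Multiply \eqref{sum}, with $\delta=\delta_k$, by $A_k$, and sum over $k$. Each $m_k$ receives the total coefficient $c_1$, so
\[
\sum_kA_kS_k\geq c_1\sum_km_k-\frac{c_1c_2}4-\frac{c_1c_2}4\geq\frac{c_1c_2}2 .
\]
Replacing $(v_\alpha,y_{\alpha\beta})$ by $(sv_\alpha,s^2y_{\alpha\beta})$, $s>0$, multiplies the left side by $s^4$. In view of \eqref{NPZ}, we have proved that for all $v_\alpha$ and $y_{\alpha\beta}$,
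\begin{equation}\label{linear}
\sum_{\alpha,\beta}\LL h(v_\alpha;v_\beta,y_{\alpha\beta})\geq c\Bigl(\sum_\alpha F_K(z;v_\alpha)^2\Bigr)^2 .
\end{equation}
Moreover, Lemma \ref{weights}(i),(iv), together with \eqref{NPZ}, \eqref{theta} and \eqref{equiv}, gives
\begin{equation}\label{bounds}
cF_K^2\leq h\leq CF_K^2,\qquad\|\nabla^mh\|\leq C_m .
\end{equation}

\textbf{Step 4.} Invariance and normalization. Let $\gamma\in\operatorname{Aut}(D)$. By \eqref{square}, the validity of \eqref{linear} for all $y_{\alpha\beta}$ is equivalent to
\begin{equation}\label{curv}
\sum_{\alpha,\beta}R(v_\alpha,\bar v_\alpha,v_\beta,\bar v_\beta)\leq-c\Bigl(\sum_\alpha F_K(z;v_\alpha)^2\Bigr)^2 .
\end{equation}
Since $\gamma$ preserves $F_K$, the metric $\gamma^*h$ satisfies \eqref{linear} and the first part of \eqref{bounds}.

By \eqref{NPZ}, $\gamma$ increases $q$-lengths by a factor of at most $4$. A segment from $z$ to a point of $B(z,\frac1{20})$ has $q$-length at most $\frac1{19}$, and $\frac4{19}<\frac13$. So $\gamma$ maps $B(z,\frac1{20})$ into $B(\gamma(z),\frac12)$. Cauchy's estimates, in coordinates adapted at $z$ and at $\gamma(z)$, now give $\|\nabla^m(\gamma^*h)\|\leq C_m$, uniformly in $\gamma$.

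Hence the closed convex hull of $\{\gamma^*h:\gamma\in\Lambda\}$ is compact in the topology of smooth convergence on compact sets. All its elements satisfy \eqref{linear} and \eqref{bounds}, because these conditions are closed and convex. By amenability it contains a $\Lambda$-invariant metric, which we again call $h$.

This metric satisfies \eqref{bounds} and \eqref{curv}, and it is complete because $q$ is. Multiplying it by a small constant depending only on $n$ gives (1)--(3).
\end{proof}

\subsection{The locally $\C$-convexifiable case}

We call a domain $\Omega\subset\C^n$ \emph{locally $\C$-convexifiable} if each boundary point has an open neighborhood $V$ such that $\Omega\cap V$ is biholomorphic to a $\C$-convex domain. The biholomorphism need not extend to the boundary.

\begin{theorem}\label{local}
Every bounded locally $\C$-convexifiable domain $\Omega\subset\C^n$ has a complete smooth Hermitian metric $h$, uniformly equivalent to its Kobayashi metric, with $H_h\leq-4$.
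\end{theorem}

\begin{proof}
In this proof $F$ is the Kobayashi metric of $\Omega$, and constants depend on $\Omega$. Cover $\overline\Omega$ by finitely many open sets $V_i$ such that $\Omega\cap V_i$ is biholomorphic to a $\C$-convex domain, using small balls at interior points. These $\C$-convex domains contain no line, by Liouville's theorem. Let $h^i$ be the metric on $\Omega\cap V_i$ given by Theorem \ref{main}. Choose real $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2\geq1$ on $\overline\Omega$, and put $g=\sum\chi_i^2h^i$.

Since $\Omega$ is bounded, the Schwarz lemma gives $r>0$ such that every holomorphic map $\D\to\Omega$ with center in $\operatorname{supp}\chi_i$ sends $r\D$ into $V_i$. Hence $h^i$ is comparable to $F^2$ on $\Omega\cap\operatorname{supp}\chi_i$, and $g$ is comparable to $F^2$ on $\Omega$.

For any Hermitian metric $\tilde h$ and real function $u$,
\begin{equation}\label{conf}
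R^{e^u\tilde h}(v,\bar v,v,\bar v)=e^u\bigl(R^{\tilde h}(v,\bar v,v,\bar v)-Lu(v)\,\tilde h(v)\bigr).
\end{equation}
Where $\chi_i\neq0$, we have $\chi_i^2L(\log\chi_i^2)(v)\geq-C|v|^2$. So \eqref{square} and \eqref{conf} give
\[
\LL(\chi_i^2h^i)(v;v,y)\geq c\,\chi_i^2F(v)^4-C|v|^2F(v)^2 .
\]
This also holds where $\chi_i=0$, since the left side is nonnegative there. Summing over $i$ and minimizing over $y$, we find a constant $A$ with
\[
-R^g(v,\bar v,v,\bar v)\geq cF(v)^4-A|v|^2g(v).
\]
By \eqref{conf}, a small constant multiple $h$ of $e^{A|z|^2}g$ satisfies $H_h\leq-4$.

Finally, $F(v)\geq c|v|$. So a divergent curve of finite $h$-length would converge to some $p\in\partial\Omega$. If $\chi_i(p)\neq0$, a tail of this curve would diverge in $\Omega\cap V_i$ and have finite $h^i$-length. This is impossible, so $h$ is complete.
\end{proof}

\section{Positive curvature of the Wu metric}\label{pos}

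Let $D$ be a bounded convex domain and $G=F_K^2$. The \emph{Wu metric} $W_z$ is the positive definite Hermitian form of largest determinant with $W_z\leq G(z;\cdot)$. Some authors multiply it by a dimensional constant, which does not matter here.

Suppose that $D=\{g<1\}$ is balanced, smooth and strongly convex, where $g$ is its squared Minkowski functional. By \cite{Lem}, $G$ is smooth off the zero section, and the extremal discs depend smoothly on their initial data, up to the boundary. The symmetry $z\mapsto-z$ shows that $G$ is even in $z$. By varying the linear extremal discs, Ge \cite[Section 4.1]{Ge} obtained
\begin{equation}\label{Ge}
G(z;v)=g+\Bigl(g\bigl(g_{k\bar l}-g_{km}\,g^{\bar pm}\,\overline{g_{pl}}\bigr)+g_kg_{\bar l}\Bigr)z_k\bar z_l+O(|z|^4).
\end{equation}
Here subscripts on $g$ denote derivatives, $(g^{\bar pm})$ is the inverse of $(g_{m\bar p})$, all of these are evaluated at $v\neq0$, and repeated indices are summed.

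We need only one case of \eqref{Ge}. If $g$ agrees to second order at $e\in\partial D$ with a positive definite Hermitian form $Q$, then
\begin{equation}\label{osc}
G(z;e)=1+Q(z)+|Q(z,e)|^2+O(|z|^3),
\end{equation}
where $Q(\cdot,\cdot)$ is the associated inner product. This case can also be checked directly. For both $D$ and the ellipsoid $\{Q<1\}$, the extremal disc at $(z,e)$ is uniformly within $O(|z|)$ of $\zeta\mapsto\zeta e$. It therefore lies in the other domain dilated by $1+O(|z|^3)$. So the two Kobayashi metrics differ by $O(|z|^3)$ at $(z,e)$, and \eqref{osc} follows from the formula for the ball.

Let $\omega=e^{2\pi i/3}$, and consider the four unit vectors
\[
e_1=(1,0),\qquad e_j=\tfrac1{\sqrt3}\bigl(1,\sqrt2\,\omega^j\bigr)\quad(j=2,3,4)
\]
in $\C^2$. They satisfy $|\langle e_i,e_j\rangle|^2=\frac13$ for $i\neq j$. Put $s_j(v)=1-|\langle v,e_j\rangle|^2/|v|^2$. For $\delta>0$ and $0<t\leq1$, define
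\[
g(v)=|v|^2\Bigl(1+\delta\,s_2s_3s_4\bigl(\sqrt{s_1+t^2}-t\bigr)\Bigr),\qquad D_t=\{g<1\},
\]
where $g(0)=0$.

\begin{theorem}\label{wu}
Fix a sufficiently small $\delta>0$. For every $0<t\leq1$, the domain $D_t$ is bounded, balanced and strongly convex, with real analytic boundary. Its Wu metric $W$ is smooth near the origin, and at the origin, in the direction $x=(0,1)$,
\[
H_W(x)\geq\frac{4\delta}{27t}-4-\delta .
\]
In particular $H_W(x)\to+\infty$ as $t\to0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The domain. The function $g$ is real analytic off the origin, and $g(\lambda v)=|\lambda|^2g(v)$. Write
\[
g=|v|^2+\delta\,b\,(N_t-t|v|),\qquad b=|v|s_2s_3s_4\geq0,\quad N_t=\sqrt{|v_2|^2+t^2|v|^2}.
\]
The function $N_t$ is convex and $\sqrt2$-Lipschitz. So the real Hessian of $b(N_t-t|v|)$ is bounded below on the unit sphere, independently of $t$. Hence, for small $\delta$, the real Hessian of $g$ is positive definite for every $t$.

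We have $g\geq|v|^2$, with equality exactly on the four lines $\C e_j$. Since $s_j$ vanishes to second order at $e_j$, the function $g$ agrees to second order there with
\[
Q_j(v)=|v|^2+\kappa_j\bigl(|v|^2-|\langle v,e_j\rangle|^2\bigr),
\]
where
\[
\kappa_1=\frac{4\delta}{27t},\qquad\kappa_2=\kappa_3=\kappa_4=\frac{4\delta}9\Bigl(\sqrt{\tfrac23+t^2}-t\Bigr)\in(0,\delta).
\]
Note that $Q_j(z,e_j)=\langle z,e_j\rangle$. Also $\langle x,e_1\rangle=0$, and $|\langle x,e_j\rangle|^2=\frac23$ for $j\geq2$. By \eqref{osc},
\begin{equation}\label{values}
\begin{aligned}
G(\zeta x;e_1)&=1+(1+\kappa_1)|\zeta|^2+O(|\zeta|^3),\\
G(\zeta x;e_j)&=1+\tfrac13(5+\kappa_2)|\zeta|^2+O(|\zeta|^3)\qquad(j=2,3,4).
\end{aligned}
\end{equation}

\textbf{Step 2.} The Wu metric near the origin. A Hermitian form $B$ on $\C^2$ is determined by the four numbers $B(e_j)$. Direct computation gives
\begin{equation}\label{tetra}
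2\operatorname{tr}B=\sum_{j=1}^4B(e_j),\qquad2B(x)=B(e_2)+B(e_3)+B(e_4)-B(e_1).
\end{equation}
Consider the function $(G(z;v)-B(v))/|v|^2$ on $\C\mathbb P^1$. For $(z,B)=(0,I)$ it is nonnegative, and it vanishes only at the points $[e_j]$, which are nondegenerate minima. So for $(z,B)$ near $(0,I)$ it has a unique minimum in a small fixed neighborhood of each $[e_j]$, and it is positive outside these neighborhoods. The minimum point and the minimum value $\mu_j(z,B)$ depend smoothly on $(z,B)$.

At $(0,I)$, the derivative of $\mu_j$ in a direction $\dot B$ is $-\dot B(e_j)$. By the implicit function theorem there is a unique smooth family $B_z$ near $I$ with $\mu_j(z,B_z)=0$ for all $j$. Then $B_z\leq G(z;\cdot)$, with equality at four smoothly varying unit vectors $e_j(z)$, where $e_j(0)=e_j$.

For small $z$ we can write $\operatorname{tr}(B_z^{-1}B)=\sum_j\lambda_j(z)B(e_j(z))$ for all $B$. Here $\lambda_j(0)=\frac12$ by \eqref{tetra}, so $\lambda_j(z)>0$. If $0<B\leq G(z;\cdot)$, then
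\[
\operatorname{tr}(B_z^{-1}B)\leq\sum_j\lambda_j(z)B_z(e_j(z))=2 .
\]
By the inequality of arithmetic and geometric means, $\det B\leq\det B_z$, with equality only for $B=B_z$. Hence $W_z=B_z$ is smooth near the origin.

\textbf{Step 3.} The curvature. Since $G$ is even in $z$, so are $W_z$ and the points $[e_j(z)]$. Thus $dW=0$ at the origin, and $[e_j(z)]$ is within $O(|z|^2)$ of $[e_j]$. The function $G(z;\cdot)-W_z$ vanishes to second order at $e_j(z)$, so
\[
W_z(e_j)=G(z;e_j)+O(|z|^4).
\]
Substituting \eqref{values} into \eqref{tetra}, we find
\[
W_{\zeta x}(x)=1+\tfrac12(4+\kappa_2-\kappa_1)|\zeta|^2+O(|\zeta|^3).
\]
As $dW=0$ at the origin, $H_W(x)=\kappa_1-\kappa_2-4$ there. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Progress in Mathematics 225, Birkh\"auser, 2004.

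\bibitem{AS} K. Azukawa, M. Suzuki, The Bergman metric on a Thullen domain, Nagoya Math. J. 89 (1983), 1--11.

\bibitem{Bak} O. Bakkacha, Negative holomorphic bisectional curvature of some bounded domains, arXiv:2407.10295.

\bibitem{BM} G. P. Balakumar, P. Mahajan, Analyzing the Wu metric on a class of eggs in $\C^n$, I and II, arXiv:1503.02787 and arXiv:1503.02791.

\bibitem{Bl} J. Bland, The Einstein--K\"ahler metric on $\{|z|^2+|w|^{2p}<1\}$, Michigan Math. J. 33 (1986), 209--220.

\bibitem{BGZ} F. Bracci, H. Gaussier, A. Zimmer, The geometry of domains with negatively pinched K\"ahler metrics, arXiv:1810.11389.

\bibitem{CM} D. Chakrabarti, P. Mahajan, A Hermitian metric on hyperbolic complex manifolds, arXiv:2505.15780.

\bibitem{Che} C. K. Cheung, Hermitian metrics of negative holomorphic sectional curvature on some hyperbolic manifolds, Math. Z. 201 (1989), 105--119.

\bibitem{CK1} C. K. Cheung, K.-T. Kim, Analysis of the Wu metric I: The case of convex Thullen domains, Trans. Amer. Math. Soc. 348 (1996), 1429--1457.

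\bibitem{CK2} C. K. Cheung, K.-T. Kim, Analysis of the Wu metric II: The case of non-convex Thullen domains, Proc. Amer. Math. Soc. 125 (1997), 1131--1142.

\bibitem{CY} G. Cho, Y. Yuan, Bergman metric on the symmetrized bidisc and its consequences, arXiv preprint, 2020.

\bibitem{Dem} J.-P. Demailly, Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{Dur} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{Ge} X. Ge, K\"ahler--Finsler rigidity of the Kobayashi metric and the K\"ahler base of weakly K\"ahler--Finsler metrics, arXiv preprint, October 2026.

\bibitem{GR} H. Grauert, H. Reckziegel, Hermitesche Metriken und normale Familien holomorpher Abbildungen, Math. Z. 89 (1965), 108--125.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

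\bibitem{Kob} S. Kobayashi, \emph{Hyperbolic Manifolds and Holomorphic Mappings}, Marcel Dekker, 1970.

\bibitem{Lem} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{NPZ} N. Nikolov, P. Pflug, W. Zwonek, Estimates for invariant metrics on $\C$-convex domains, Trans. Amer. Math. Soc. 363 (2011), 6245--6256.

\bibitem{Ric} R. Richberg, Stetige streng pseudokonvexe Funktionen, Math. Ann. 175 (1968), 257--286.

\bibitem{Wu73} H. Wu, A remark on holomorphic sectional curvature, Indiana Univ. Math. J. 22 (1973), 1103--1108.

\bibitem{Wu93} H. Wu, Old and new invariant metrics on complex manifolds, in \emph{Several Complex Variables (Stockholm, 1987/1988)}, Math. Notes 38, Princeton Univ. Press, 1993, 640--682.

\bibitem{YZ} X. Yang, F. Zheng, On real bisectional curvature for Hermitian manifolds, Trans. Amer. Math. Soc. 371 (2019), 2703--2718.

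\end{thebibliography}

\end{document}
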